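\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\oc{\mathcal{O}} \def\hc{\mathcal{H}} \def\gc{\mathcal{G}}
\def\qc{\mathcal{Q}} \def\ic{\mathcal{I}} \def\sx{\mathcal{S}}
\def\cb{\mathbb{C}} \def\pb{\mathbb{P}} \def\zb{\mathbb{Z}}
\def\qb{\mathbb{Q}} \def\nb{\mathbb{N}}
\def\xh{\widehat{X}} \def\ut{\widetilde{U}}
\def\lra{\longrightarrow}

\begin{document}

\title{Direct images and fundamental groups of submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} \textit{We prove a Lefschetz theorem for the
topological fundamental group in arbitrary codimension. Let $Z$ be a
submanifold of dimension at least three of a projective manifold $X$,
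satisfying Grothendieck's condition Lef (which is automatic in
projective space). If the normal bundle of $Z$ is $F\otimes\det F$
with $F$ ample, possibly $\qb$-twisted, then $Z$ and $X$ have the same
fundamental group. Elliptic scrolls show that the twist is optimal.
The proof uses the positivity of adjoint direct images to construct a
square summable section on the universal covering of a neighbourhood
of $Z$, and a canonical product to extend this covering to $X$.}

\section{Introduction}

This paper deals with the topology of submanifolds with positive
normal bundle. Throughout, $X$ is a complex projective manifold of
dimension $n$, and $Z\subset X$ is a connected submanifold of
dimension $d\geq1$ and codimension $e\geq 1$. We write $N$ for its
normal bundle and $\xh$ for the formal completion of $X$ along $Z$. We
say that $Z$ \textit{satisfies Lef} if $H^0(X,G)\to H^0(\xh,G)$ is
bijective for every vector bundle $G$ on $X$. This holds when $X-Z$
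has cohomological dimension less than $n-1$, and so for every $Z$ when
$X=\pb^n$ \cite[Chapter III]{Ha}. With the notation
$N\langle\,\cdot\,\rangle$ of \cite[\S 6.2]{La} for $\qb$-twisted
bundles, our results are the following.

\begin{thm}\label{main}
Assume that $d\geq3$ and that $Z$ satisfies Lef. If
$N\langle-\frac1{e+1}\det N\rangle$ is ample, for instance if
$N=F\otimes\det F$ with $F$ ample, then $\pi_1(Z)\to\pi_1(X)$ is an
isomorphism.

Whenever $e\geq d\geq3$, the statement becomes false if ample is
replaced by nef, or if $\frac1{e+1}$ is replaced by a smaller number.
\end{thm}

\begin{thm}\label{general}
Assume that $d\geq2$ and that $Z$ satisfies Lef. Let $L$ be a line
bundle on $\xh$ which is ample on $Z$. Suppose that $N$ has a
filtration by sub-bundles with quotients $N_1,\dots,N_s$, and that
there are rational numbers $t_a>0$ such that each
$N_a\langle-t_aL\rangle$ is nef and
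\begin{equation}\label{hyp}
\sum_{a=1}^s\frac{c_1(N_a)\cdot L^{d-1}}{t_a}<(e+1)\,L^d
\end{equation}
on $Z$. Then $\pi_1(Z)\to\pi_1(X)$ is an isomorphism.
\end{thm}

For a complete intersection of divisors in the systems $|t_aL|$, the
left hand side of (\ref{hyp}) is $eL^d$, and we recover the classical
theorem. In general $Z$ is not given by equations, and its codimension
is not bounded. By contrast, the theorems of Barth--Larsen \cite{BL}
and Faltings \cite{Fa} concern small codimension in homogeneous
spaces. For an arbitrary ample normal bundle, Napier and Ramachandran
\cite{NR} proved that the image of $\pi_1(Z)$ has finite index. The
issue here is the kernel. Extension problems along submanifolds with
positive normal bundle go back to Griffiths \cite{Gr66} and Gieseker
\cite{Gi}.

The bundles $F\otimes\det F$, with $F$ ample, are Griffiths positive
by Mourougane--Takayama \cite{MT}, and Nakano positive by Berndtsson
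\cite{Be}. The factor $\det F$ cannot be dropped, by the recent
counterexamples to Griffiths' conjecture \cite{DX,OAI}. One motivation
given in \cite{MT} is to obtain topological properties of subvarieties
from the positivity of their normal bundles. Griffiths positivity
alone does not control $\pi_1(Z)$, since every submanifold of $\pb^n$
has a Griffiths positive normal bundle. Theorem~\ref{main} shows that
the bundles $F\otimes\det F$ do, and that they are exactly at the
threshold. We state two applications.

\begin{cor}\label{proj}
Let $Z\subset\pb^n$ have dimension at least three. If
$N\langle-\frac1{e+1}\det N\rangle$ is ample, then $Z$ is simply
connected.
\end{cor}

\begin{cor}\label{zero}
Let $Z$ be the zero locus of a transverse section of an ample vector
bundle $E$ of rank $e\leq n-2$ on $X$. If the restriction of
$E\langle-\frac1{e+1}\det E\rangle$ to $Z$ is ample, then
$\pi_i(X,Z)=0$ for $i\leq\dim Z$.
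\end{cor}

For such zero loci, Sommese \cite{So} proved the Lefschetz theorem in
homology for all ample $E$. In homotopy it is known by Morse theory
when $E$ is Griffiths positive \cite{Gr69}, or ample and globally
generated \cite{Ok}. Those are conditions on the whole of $X$, while
the additional condition in Corollary~\ref{zero} bears only on $Z$. We
do not settle the case of an arbitrary ample $E$.

Our proof uses no Morse function. Let $U$ be a tubular neighbourhood
of $Z$, and let $p:\ut\to U$ be its universal covering, with group
$\Gamma=\pi_1(Z)$. We first construct a formal section of a line
bundle along $p^{-1}(Z)$ which is square summable on the fibres of
$p$. The positivity of direct images bounds the obstructions, and
(\ref{hyp}) says that the unknowns outnumber them in the sense of von
Neumann dimension. This count is a variant of the algebraic Morse
inequality of Siu \cite{Siu}. We then show that the section converges.

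The use of $L^2$ sections and Poincar\'e series to study fundamental
groups is due to Gromov, Koll\'ar and Napier--Ramachandran (see
\cite{Ko,NR}), who work on coverings of $X$. In our situation the
covering exists only near $Z$. The main lemma says that one section is
enough to extend it.

\begin{lem}\label{mainlemma}
Assume that $Z$ satisfies Lef, and let $M$ be an ample line bundle on
$X$. Let $f$ be a non-zero holomorphic section of $p^*M$ such that
$\sum_{y\in p^{-1}(x)}|f(y)|^2$ converges locally uniformly on $U$,
and such that $f\circ\gamma\neq f$ for all $\gamma\neq1$ in $\Gamma$.
Then $\pi_1(Z)\to\pi_1(X)$ is injective.
\end{lem}

\section{The tools}

\subsection{Positivity of direct images}\label{direct}

We use Berndtsson's theorem \cite{Be} in the following form. If
$\phi:P\to Z$ is a submersion of projective manifolds and $\Lambda$ is
an ample line bundle on $P$, then $\phi_*(K_{P/Z}\otimes\Lambda)$ is
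Nakano positive.

Take the data of Theorem~\ref{general}, and let $e_a$ be the rank of
$N_a$. Note that $N$ is ample. For $j=(j_1,\dots,j_s)\in\nb^s$ put
$$S_j=S^{j_1}N_1\otimes\dots\otimes S^{j_s}N_s,\qquad
\tau(j)=\sum_at_aj_a.$$
Fix an integer $c$ such that $cL-\det N$ is ample on $Z$.

\begin{lem}\label{nakano}
For every integer $k\leq\tau(j)-c$, the bundle $S_j\otimes L^{-k}$ is
Nakano positive on $Z$, hence on every submanifold of $Z$.
\end{lem}

\begin{proof}
Let $P$ be the fibre product over $Z$ of the bundles $\pb(N_a)$ of
rank one quotients, with tautological classes $\xi_a$. Then
$K_{P/Z}=\det N-\sum e_a\xi_a$, and $S_j\otimes L^{-k}$ is the direct
image of $K_{P/Z}+\Lambda$, where
$$\Lambda=\sum_a(j_a+e_a)(\xi_a-t_aL)
+\Big(\big(\tau(j)+\sum_at_ae_a-k\big)L-\det N\Big).$$
The first term is nef and relatively ample. The second is the
pull-back of an ample class on $Z$. So $\Lambda$ is ample.
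\end{proof}

\subsection{$L^2$ cohomology}\label{ltwo}

References for this part are \cite{CD}, \cite{Ey} and \cite[Chapter
6]{Lu}. Let $\hc$ be the sheaf of holomorphic sections of the flat
Hilbert bundle on $U$ with fibres $\ell^2(p^{-1}(x))$. The functor
$\gc\mapsto\gc\otimes\hc$ is exact on coherent sheaves \cite[2.6,
2.7]{CD}. So the groups $H^q_{(2)}(\gc)=H^q(U,\gc\otimes\hc)$ fit into
long exact sequences. They are modules over the von Neumann algebra of
$\Gamma$, and the dimension $\dim_\Gamma$ of such modules is additive
in exact sequences.

Let $G$ be a vector bundle on a submanifold $Y\subset Z$. Then
$H^q_{(2)}(G)$ is computed by the $L^2$ Dolbeault complex of
$p^{-1}(Y)$ \cite[2.9, 3.5]{CD}. Its dimension is finite, and
$\sum(-1)^q\dim_\Gamma H^q_{(2)}(G)=\chi(Y,G)$ by Atiyah's theorem
\cite{At}. Moreover
\begin{equation}\label{van}
G^*\textrm{ Nakano positive}\quad\Longrightarrow\quad
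H^q(Y,G)=0\ \textrm{ and }\ H^q_{(2)}(G)=0\quad\textrm{for }q<\dim Y.
\end{equation}
Indeed, the Bochner--Kodaira--Nakano inequality and the Hodge star
show that the Laplacian on $G$-valued $(0,q)$-forms is bounded below
by a positive constant, on $Y$ and on $p^{-1}(Y)$.

We shall use the symbol $h^q(\gc)$ with three meanings:
\begin{enumerate}
\item[(a)] $\dim_\cb H^q(\gc)$;
\item[(b)] $\dim_\Gamma H^q_{(2)}(\gc)$;
\item[(c)] $(1-|\Phi|^{-1})^{-1}\dim_\Gamma
\big(H^q_{(2)}(\gc)/H^q_{(2)}(\gc)^\Phi\big)$, where $\Phi\neq1$ is a
finite normal subgroup of $\Gamma$.
\end{enumerate}
Taking $\Phi$-invariants is exact, so all three come from additive
dimension functions. In all three cases
$\sum(-1)^qh^q(G)=\chi(Y,G)$. For (c), note that the $\Phi$-invariants
form the $L^2$ cohomology of the covering $\ut/\Phi$, and that on them
$\dim_\Gamma=|\Phi|^{-1}\dim_{\Gamma/\Phi}$. It then suffices to apply
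Atiyah's theorem to both coverings.

Put $\chi_1=h^0-h^1$. For an exact sequence
$0\to\gc'\to\gc\to\gc''\to0$ in which these numbers are finite, the
long exact sequence gives
\begin{equation}\label{super}
\chi_1(\gc)\geq\chi_1(\gc')+\chi_1(\gc'').
\end{equation}

\begin{lem}\label{morse}
Assume that $d\geq2$ and that $L$ is very ample on $Z$. Let $C$ be the
curve cut out by $d-1$ general members of $|L|$. Let $G$ be a vector
bundle of rank $r$ on $Z$ with $G^*$ Nakano positive. Then for
$k\geq1$, in each of the three cases,
$$\chi_1(G\otimes L^k)\geq\binom{k+d-1}{d}\,r\,L^d
+\binom{k+d-2}{d-1}\chi(C,G).$$
\end{lem}

\begin{proof}
Let $Z=Y_d\supset\dots\supset Y_1=C$ be the successive intersections.
For $i\geq2$ we have $\chi_1(G_{|Y_i})=0$ by (\ref{van}). The
restriction sequences and (\ref{super}) therefore give
$$\chi_1\big((G\otimes L^k)_{|Y_i}\big)\geq
\sum_{l=1}^k\chi_1\big((G\otimes L^l)_{|Y_{i-1}}\big).$$
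On the curve, $\chi_1((G\otimes L^l)_{|C})=l\,r\,L^d+\chi(C,G)$.
Summing $d-1$ times yields the result.
\end{proof}

\subsection{Convergence of formal sections}

Let $\ic$ be the ideal of $Z$. A \textit{formal $L^2$ section} of a
line bundle $M$ on $\xh$ is an element of
$\varprojlim_JH^0_{(2)}(M/\ic^JM)$. For bundles of finite rank,
convergence results like the next one are due to Commichau--Grauert
\cite{CG} and Hirschowitz \cite{Hi}. We need Hilbert coefficients, so
we give a proof.

\begin{lem}\label{conv}
Assume that $N$ is ample, and let $M$ be a line bundle on $X$. Every
formal $L^2$ section $f$ of $M$ is the expansion of a section of
$M\otimes\hc$ on a neighbourhood of $Z$.
\end{lem}

\begin{proof}
It suffices to prove that the Taylor series of $f$ converges at each
point of $Z$. Through the point choose a smooth complete intersection
curve $C\subset Z$. Its normal bundle $N_C$ in $X$ is an extension of
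ample bundles, so it has a Griffiths positive metric $|\cdot|$ by
\cite{Um}. We regard $f$ as a formal section along $C$.

Take finitely many charts $(z,w)$ of $X$, indexed by $\alpha$, in
which $C=\{w=0\}$ and $M$ and $\hc$ are trivialized. We also view $w$
as a vector of $N_C$ at $z$. Choose discs $V''_\alpha\Subset
V'_\alpha\Subset V_\alpha$ in $C$, relatively compact in these charts,
such that the $V''_\alpha$ cover $C$. Choose smooth functions
$\psi_\alpha$ equal to $0$ on $V'_\alpha$ and to $1$ on $\partial
V_\alpha$. Fix $\delta>0$ so small that each metric
$|w|_\alpha=e^{\delta\psi_\alpha(z)}|w|$ is Griffiths positive on
$\overline V_\alpha$. Write $f=\sum_jf_{\alpha,j}(z,w)$, where
$f_{\alpha,j}$ is holomorphic, $\ell^2$-valued and homogeneous of
degree $j$ in $w$. Put
$$m_j=\max_\alpha\,\max\big\{\|f_{\alpha,j}(z,w)\|\ :\
z\in\overline V_\alpha,\ |w|_\alpha=1\big\}.$$

Suppose that $j\geq1$ and $m_j>0$, and let the maximum be attained at
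$(\alpha,z,w)$. Then $z\in\partial V_\alpha$. Otherwise we could
extend $w$ to a holomorphic section of $N_C$ with vanishing covariant
derivative at $z$. Along it, $\log\|f_{\alpha,j}\|-j\log|w|_\alpha$
would be strictly subharmonic near $z$ and maximal at $z$. Hence
$|w|=e^{-\delta}$.

Choose $\beta$ with $z\in V''_\beta$. There is a $\rho>0$, depending
only on the charts and the metrics, such that the disc
$\lambda\mapsto(z,\lambda w)$, $|\lambda|\leq\rho e^{\delta/2}$, of
the chart $\alpha$ lies in the region $\{z'\in V'_\beta,\
|w'|\leq\rho\}$ of the chart $\beta$. In this region the holomorphic
section $\sum_{i\leq j}f_{\beta,i}$ is bounded by $\sum_{i\leq
j}m_i\rho^i$. It agrees with $f$ up to order $j$ along $C$. So its
$j$-th Taylor coefficient on the disc, in the trivialization $\alpha$,
is $f_{\alpha,j}(z,w)$. Cauchy's inequality gives
$$m_j\rho^je^{j\delta/2}\leq K\sum_{i\leq j}m_i\rho^i,$$
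with $K$ independent of $j$. If the sequence $m_j\rho^j$ were
unbounded, infinitely many of its terms would exceed all the preceding
ones. For these we would get $e^{j\delta/2}\leq K(j+1)$, which is
absurd. So the sequence is bounded, and $f$ converges near $C$.
\end{proof}

\subsection{Extension of coverings}

In this subsection $Z$ satisfies Lef and $M$ is ample on $X$. Then $Z$
meets every hypersurface $D$ of $X$. Otherwise $M^k$ and $M^k(D)$
would have the same sections for all $k$, which is false for $k$
large. Let $T\to X$ be the total space of $M^{-1}$. A section of $M^k$
is a function on $T$ which is homogeneous of degree $k$. We need two
facts of Hartogs type.

\begin{lem}\label{hartogs}
\begin{enumerate}
\item Every holomorphic function $\Psi$ on $T_{|U}$ extends to $T$. If
$|\Psi(\xi)|\leq\exp(K|\xi|^2)$ over a non-empty open subset of $U$,
then $\Psi$ has order at most two on every fibre of $T$.
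\item Let $T'$ be a line bundle on a connected complex manifold $S$.
Let $Y\subset T'$ be a non-empty closed hypersurface which does not
meet the zero section. Then the image of $Y$ is dense in $S$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $\Psi=\sum a_k$ with $a_k\in H^0(U,M^k)$. By Lef each $a_k$
extends to $X$. Let $\Omega\Subset U$ be open and non-empty. There is
a constant $A$ such that $\sup_X|a|\leq A^k\sup_\Omega|a|$ for all $k$
and all $a\in H^0(X,M^k)$. Indeed, if $\omega$ is the curvature form
of $M$, then $\frac1k\log|a|^2$ is $\omega$-plurisubharmonic, and the
$\omega$-plurisubharmonic functions with supremum zero form a compact
subset of $L^1(X)$. Both assertions now follow from Cauchy's
inequalities over $\Omega$.

(2) The complement of $Y$ is locally pseudoconvex. So, in a local
trivialization, $x\mapsto-\log\operatorname{dist}(0,Y\cap T'_x)$ is
plurisubharmonic or identically $-\infty$. If it equals $-\infty$ on
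an open set, it does so everywhere, and $Y$ is empty.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{mainlemma}]
\textit{Step 1: the canonical product.} Let $g$ be a section of $p^*M$
with the same summability as $f$. For $x\in U$ and $\xi\in T_x$ put
$$\Delta_g(\xi)=\prod_{y\in p^{-1}(x)}\big(1-g(y)\xi\big)\,
e^{g(y)\xi}.$$
The product converges locally uniformly. As $|(1-u)e^u|\leq
e^{|u|^2/2}$, Lemma~\ref{hartogs}(1) shows that $\Delta=\Delta_f$
extends to $T$, with order at most two on each fibre. It equals $1$ on
the zero section. Let $Y\subset T$ be its zero set. The map $Y\to X$
has discrete fibres.

Let $\Sigma$ be the complement of the image of $Y$. By Hadamard's
theorem, $x\in\Sigma$ if and only if the Taylor coefficients of
$\log\Delta$ of all degrees $k\geq3$ vanish at $x$. These coefficients
are sections of $M^k$. So $\Sigma$ is a proper algebraic subset of
$X$.

The manifold $\ut^0=\{f\neq0\}$ is connected, and $y\mapsto1/f(y)$ is
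a finite map from $\ut^0$ onto $Y_{|U}$. This map has degree one,
because $f\circ\gamma\neq f$ for $\gamma\neq1$. Hence $Y_{|U}$ is
irreducible, $\ut^0$ is its normalization, and $\Delta$ vanishes to
order one along it. By Lemma~\ref{hartogs}(2), every component of $Y$
meets $T_{|U}$. So $Y$ is irreducible. Let $W$ be its normalization
and $\pi:W\to X$ the projection. Then $\pi^{-1}(U)=\ut^0$, and $1/\xi$
extends $f$ to a nowhere vanishing section of $\pi^*M$ on $W$.

\textit{Step 2: the deck transformations extend.} For
$\gamma\in\Gamma$ put $f_\gamma=f\circ\gamma$. The function
$\Delta'=\frac{\partial}{\partial\varepsilon}
\Delta_{f+\varepsilon f_\gamma}\big|_{\varepsilon=0}$ is holomorphic
on $T_{|U}$, so it extends to $T$. Let $\theta$ be the Euler vector
field of $T$. Differentiating the product at a simple zero
$\xi=1/f(y)$, we find
$$f_\gamma(y)=f(y)\,\frac{\Delta'(\xi)}{\theta\Delta(\xi)}.$$
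This formula extends $f_\gamma$ meromorphically to $W$. Where
$f_\gamma$ is holomorphic and non-zero, we have $\Delta(1/f_\gamma)=0$
by analytic continuation. Since $Y$ avoids a neighbourhood of the zero
section, $f_\gamma$ is bounded. It is therefore holomorphic on the
normal space $W$.

On $W_\gamma=\{f_\gamma\neq0\}$ the map $1/f_\gamma:W_\gamma\to Y$ has
discrete fibres. So it lifts to a map $\gamma:W_\gamma\to W$ over $X$,
which is the deck transformation over $U$. By analytic continuation
these maps compose as in $\Gamma$ wherever they are defined, and
$f_{\gamma^{-1}}\circ\gamma=f$. Thus $\gamma$ is an isomorphism from
$W_\gamma$ onto $W_{\gamma^{-1}}$. Its graph is closed in
$W\times_XW$, because a point $(w,w')$ of its closure satisfies
$f_\gamma(w)=f(w')\neq0$.

\textit{Step 3: they are transitive on every fibre of $\pi$.} Let $R$
be an irreducible component of $W\times_XW$. It has dimension $n$,
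since $X$ is smooth and $\pi$ has discrete fibres. Its image in
$\pi^*T$ is a closed hypersurface which avoids the zero section and
has discrete fibres over $W$. By Lemma~\ref{hartogs}(2), applied over
the regular locus of $W$, the component $R$ meets
$\ut^0\times_U\ut^0$. So it contains an open subset of the graph of
some $\gamma$. This graph is closed and irreducible, so it equals $R$.
Hence any two points of a fibre of $\pi$ are related by some $\gamma$.

\textit{Step 4: the map $\pi$ is unramified.} By Step 3, $\pi$ is a
local isomorphism either at all points of a fibre or at none. Let
$B\subset X-\Sigma$ be the set over which the second case occurs. Near
any point of $W$, the map $\pi$ is finite onto an open subset of $X$,
in which $B$ is its branch locus. By purity of the branch locus, $B$
is empty or is a closed analytic hypersurface of $X-\Sigma$. It does
not meet $U$.

Every component of $\Sigma$ of codimension one meets $Z$. It therefore
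contains an open subset near which $B$ is empty. By the theorem of
Thullen and Remmert--Stein \cite{RS}, the closure of $B$ is analytic
in $X$. It does not meet $Z$, so it is empty.

\textit{Step 5: conclusion.} Cover $X-\Sigma$ by open sets on which
$\pi$ has sections $\sigma_\alpha$. At each point of an overlap we
have $\sigma_\alpha=\gamma_{\alpha\beta}\circ\sigma_\beta$ for some
$\gamma_{\alpha\beta}\in\Gamma$, by Step 3. Since $\pi$ is unramified,
this equality persists nearby. It determines
$f_{\gamma_{\alpha\beta}}$ on an open set, and hence determines
$\gamma_{\alpha\beta}$. So the $\gamma_{\alpha\beta}$ form a locally
constant cocycle. It defines a principal $\Gamma$-covering of
$X-\Sigma$, whose restriction to $U-\Sigma$ is that of $\ut$.

Let $\rho:\pi_1(X-\Sigma)\to\Gamma$ be its monodromy. A small loop
around a component of $\Sigma$ of codimension one can be chosen in
$U$, where it is contractible. So $\rho$ factors through $\pi_1(X)$.
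Since $\pi_1(U-\Sigma)\to\pi_1(U)$ is onto, the composite
$\Gamma\to\pi_1(X)\to\Gamma$ is the identity.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{general}]
The hypotheses are unchanged when $L$ and $t_a$ are replaced by $L^q$
and $t_a/q$. So we may assume that $L$ is very ample on $Z$.

\textit{Counting formal sections.} The sheaf $L^m/\ic^JL^m$ has a
filtration whose quotients are the bundles $S_j^*\otimes L^m$ with
$j_1+\dots+j_s<J$. With the notation of \S\ref{direct}, put
$$k_j=\lfloor\tau(j)\rfloor-c,\qquad G_j=S_j^*\otimes L^{k_j},\qquad
\varphi_a=c_1(N_a)\cdot L^{d-1}-e_at_aL^d.$$
If $m\leq k_j$, the cohomology of $S_j^*\otimes L^m$ vanishes in
degrees $0$ and $1$, by Lemma~\ref{nakano} and (\ref{van}). So for
each $m$ the spaces of sections of $L^m/\ic^JL^m$, ordinary or $L^2$,
do not depend on $J$ once $J$ is large. They are then the spaces of
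formal sections.

If $m>k_j$, we apply Lemma~\ref{morse} to $G_j$, with $k=m-k_j$. The
rank of $G_j$ is $r_j=\prod_a\binom{j_a+e_a-1}{e_a-1}$, and
Riemann--Roch gives
$$\chi(C,G_j)=r_j\Big(-\sum_a\frac{j_a}{e_a}\varphi_a+O(1)\Big).$$
We add these estimates using (\ref{super}), and compare the sum with
an integral. For $J$ large we obtain
$$h^0(L^m/\ic^JL^m)\geq\int\Big(L^d\,\frac{(m-\tau(j))^d}{d!}
-\sum_a\varphi_a\frac{j_a}{e_a}\,
\frac{(m-\tau(j))^{d-1}}{(d-1)!}\Big)
\prod_a\frac{j_a^{e_a-1}dj_a}{(e_a-1)!}-O(m^{n-1}).$$
The integral is over the simplex $\{j_a\geq0,\ \tau(j)\leq m\}$. By
Dirichlet's formula it equals
$$\frac{m^n}{n!\prod t_a^{e_a}}\Big(L^d-\sum_a\frac{\varphi_a}{t_a}\Big)
=\frac{m^n}{n!\prod t_a^{e_a}}\Big((e+1)L^d
-\sum_a\frac{c_1(N_a)\cdot L^{d-1}}{t_a}\Big),$$
which is positive by (\ref{hyp}). The whole lower bound is the same in
the cases (a), (b) and (c) of \S\ref{ltwo}, and it does not depend on
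$\Phi$. We fix $m$ for which it is positive.

Let $\sx$ be the Fr\'echet space of formal $L^2$ sections of $L^m$. It
is non-zero by case (b). The kernel $\Phi$ of the action of $\Gamma$
on $\sx$ is finite, because a non-zero square summable family is not
invariant under an infinite group acting freely on the indices. By
case (c), $\Phi$ is trivial. So each $\gamma\neq1$ fixes a proper
closed subspace of $\sx$. By Baire's theorem there is a non-zero
$f_0\in\sx$ which is fixed by no $\gamma\neq1$.

\textit{Passing to a line bundle on $X$.} Let $A$ be an ample line
bundle on $X$. We claim that $A^k\otimes L^{-m}$ has a non-zero
section on $\xh$ for some $k>0$. By case (a), $L^m$ has a non-zero
section $\sigma$ on $\xh$. Let $\sigma_0\in H^0(Z,S^\mu N^*\otimes
L^m)$ be its initial form, and let $\qc$ be the cokernel of
$\sigma:L^{-m}\to\oc_{\xh}$. The graded pieces of $\qc$ for the
$\ic$-adic filtration are given by
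$$0\lra S^{i-\mu}N^*\otimes L^{-m}\stackrel{\sigma_0}{\lra}S^iN^*
\lra\qc_i\lra0,$$
where the first term is zero for $i<\mu$. Since $N$ is ample, the
argument of Lemma~\ref{nakano} and (\ref{van}) give a constant $b$
such that, for $k\geq1$ and $i\geq bk$, the first two terms twisted by
$A^k$ have no cohomology in degrees $0$ and $1$. Then
$H^0(\qc_i\otimes A^k)=0$.

For $\mu\leq i<bk$, the sheaf $\qc_i$ embeds in the direct image of
$\oc_D(i)$, where $D=\{\sigma_0=0\}\subset\pb(N^*)$ has dimension at
most $n-2$. Hence $\dim H^0(\qc_i\otimes A^k)=O(k^{n-2})$, uniformly
in $i$. For $i<\mu$ this dimension is $O(k^d)$. Altogether $\dim
H^0(\qc\otimes A^k)=O(k^{n-1})$. So for $k$ large some non-zero
section $a$ of $A^k$ on $X$ is divisible by $\sigma$ on $\xh$. This
proves the claim.

\textit{Injectivity.} The product $f=(a/\sigma)f_0$ is a non-zero
formal $L^2$ section of $M=A^k$, and it is fixed by no $\gamma\neq1$.
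By Lemma~\ref{conv}, it is a section of $M\otimes\hc$ on a smaller
tubular neighbourhood. The series $\sum|f(y)|^2$ converges locally
uniformly, by Dini's theorem. So Lemma~\ref{mainlemma} applies.

\textit{Surjectivity.} Since $N$ is ample, the image of $\pi_1(Z)$ has
finite index in $\pi_1(X)$ \cite{NR}. Let $\nu:X'\to X$ be the
corresponding connected finite covering. It has a section over $Z$. If
$\deg\nu>1$, then $\nu^{-1}(Z)$ is disconnected, and
$H^0(\xh,\nu_*\oc_{X'})$ has dimension at least two. This contradicts
Lef.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Taking the determinant of $N\langle-\frac1{e+1}\det N\rangle$ shows
that $\det N$ is ample. Hence so is $N$. Let $\xi$ be the tautological
class of $\pb(N)$. For $j\geq1$, the bundle $S^jN$ is the adjoint
direct image of
$$(j+e)\xi-\det N=\big((e+1)\xi-\det N\big)+(j-1)\xi,$$
which is ample. So $S^jN$ is Nakano positive, and $H^2(Z,S^jN^*)=0$
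because $d\geq3$. These groups contain the obstructions to extending a
line bundle from $Z$ to $\xh$. Thus $\det N$ extends to a line bundle
$L$ on $\xh$. By openness of ampleness, $N\langle-tL\rangle$ is nef
for some rational $t>\frac1{e+1}$. Then (\ref{hyp}) holds with $s=1$,
and Theorem~\ref{general} applies.

We now prove optimality. Let $e\geq d$, and let $V$ be a semistable
bundle of rank $d$ and degree $n+1$ on an elliptic curve $C_0$. Its
slope exceeds $2$, so $\oc(1)$ embeds $Z=\pb(V)$ in
$\pb(H^0(V))=\pb^n$. Here $\pi_1(Z)=\zb^2$. The kernel $R$ of
$H^0(V)\otimes\oc_{C_0}\to V$ has rank $e+1$, and it is semistable by
Butler's theorem \cite{Bu}. Let $\phi:Z\to C_0$ be the projection. The
Euler sequences identify $(T_{\pb^n})_{|Z}/T_{Z/C_0}$ with
$\phi^*R^*\otimes\oc(1)$. As $T_{C_0}$ is trivial, we get an exact
sequence
$$0\lra\oc_Z\lra\phi^*R^*\otimes\oc(1)\lra N\lra0.$$
So $N\langle-\frac1{e+1}\det N\rangle$ is a quotient of the pull-back
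of $R^*\langle-\frac1{e+1}\det R^*\rangle$. The latter is semistable
of degree zero, hence nef. Therefore $N\langle-\frac1{e+1}\det
N\rangle$ is nef. Since $\det N$ is ample, $N\langle-t\det N\rangle$
is ample for every $t<\frac1{e+1}$.
\end{proof}

Corollary~\ref{proj} is the case $X=\pb^n$ of Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{zero}]
We follow Sommese's construction (see \cite[\S7.1]{La}). The section
defines an ample divisor in $\pb(E)$. Its complement is an affine
manifold of dimension $n+e-1$, and it is a bundle of affine spaces of
dimension $e-1$ over $X-Z$. The relative de Rham complex of this
bundle resolves every coherent sheaf on $X-Z$ by $e$ acyclic sheaves.
So $X-Z$ has cohomological dimension at most $e-1$. Hence $Z$
satisfies Lef, and in particular it is connected. Since $N=E_{|Z}$,
Theorem~\ref{general} applies with $L=\det E$, $s=1$ and $t_1$
slightly larger than $\frac1{e+1}$. Thus $\pi_1(X)=\Gamma$.

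By the theorem of Andreotti and Frankel, $X-Z$ has the homotopy type
of a complex of dimension at most $n+e-1$. Duality with local
coefficients then gives
$$H_i(X,Z;\zb[\Gamma])=H^{2n-i}(X-Z;\zb[\Gamma])=0\qquad
\textrm{for }i\leq d.$$
The relative Hurewicz theorem, applied to the universal coverings,
completes the proof.
\end{proof}

\begin{rem}
Some global hypothesis such as Lef is needed in Theorems~\ref{main}
and~\ref{general}. Let $X'\to X$ be a connected finite \'etale
covering of degree greater than one. Let $Z\subset X'$ be a general
complete intersection of members of one sufficiently ample linear
system, with $6\leq2d<n$. Then $Z$ embeds in $X$, and its normal
bundle satisfies the hypothesis of Theorem~\ref{main}. But
$\pi_1(Z)=\pi_1(X')$ is a proper subgroup of $\pi_1(X)$. This
construction is Hartshorne's \cite{Ha}.
\end{rem}

\begin{thebibliography}{OAI}

\bibitem[At]{At} M.~F.~Atiyah, \textit{Elliptic operators, discrete
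groups and von Neumann algebras}, Ast\'erisque 32--33 (1976).

\bibitem[BL]{BL} W.~Barth, M.~E.~Larsen, \textit{On the homotopy
groups of complex projective algebraic manifolds}, Math. Scand. 30
(1972).

\bibitem[Be]{Be} B.~Berndtsson, \textit{Curvature of vector bundles
associated to holomorphic fibrations}, Ann. of Math. 169 (2009).

\bibitem[Bu]{Bu} D.~C.~Butler, \textit{Normal generation of vector
bundles over a curve}, J. Differential Geom. 39 (1994).

\bibitem[CD]{CD} F.~Campana, J.-P.~Demailly, \textit{Cohomologie $L^2$
sur les rev\^etements d'une vari\'et\'e complexe compacte},
arXiv:math/0002074; published version in Ark. Mat. 39 (2001).

\bibitem[CG]{CG} M.~Commichau, H.~Grauert, \textit{Das formale Prinzip
f\"ur kompakte komplexe Untermannigfaltigkeiten mit $1$-positivem
Normalenb\"undel}, Ann. of Math. Stud. 100 (1981).

\bibitem[DX]{DX} Y.-H.~Du, S.-Y.~Xie, \textit{Ample vector bundles
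without Griffiths-semipositive metrics}, arXiv:2609.26504.

\bibitem[Ey]{Ey} P.~Eyssidieux, \textit{Invariants de von Neumann des
faisceaux analytiques coh\'erents}, Math. Ann. 317 (2000).

\bibitem[Fa]{Fa} G.~Faltings, \textit{Formale Geometrie und homogene
R\"aume}, Invent. Math. 64 (1981).

\bibitem[Gi]{Gi} D.~Gieseker, \textit{On two theorems of Griffiths
about embeddings with ample normal bundle}, Amer. J. Math. 99 (1977).

\bibitem[Gr1]{Gr66} P.~Griffiths, \textit{The extension problem in
complex analysis II: embeddings with positive normal bundle}, Amer. J.
Math. 88 (1966).

\bibitem[Gr2]{Gr69} P.~Griffiths, \textit{Hermitian differential
geometry, Chern classes, and positive vector bundles}, in Global
Analysis, Univ. of Tokyo Press, 1969.

\bibitem[Ha]{Ha} R.~Hartshorne, \textit{Ample subvarieties of
algebraic varieties}, Lecture Notes in Math. 156, Springer, 1970.

\bibitem[Hi]{Hi} A.~Hirschowitz, \textit{On the convergence of formal
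equivalence between embeddings}, Ann. of Math. 113 (1981).

\bibitem[Ko]{Ko} J.~Koll\'ar, \textit{Shafarevich maps and automorphic
forms}, Princeton Univ. Press, 1995.

\bibitem[La]{La} R.~Lazarsfeld, \textit{Positivity in algebraic
geometry II}, Springer, 2004.

\bibitem[L\"u]{Lu} W.~L\"uck, \textit{$L^2$-invariants: theory and
applications to geometry and $K$-theory}, Springer, 2002.

\bibitem[MT]{MT} C.~Mourougane, S.~Takayama, \textit{Hodge metrics and
positivity of direct images}, J. Reine Angew. Math. 606 (2007).

\bibitem[NR]{NR} T.~Napier, M.~Ramachandran, \textit{The $L^2$
$\overline\partial$-method, weak Lefschetz theorems, and the topology
of K\"ahler manifolds}, J. Amer. Math. Soc. 11 (1998).

\bibitem[Ok]{Ok} C.~Okonek, \textit{Barth--Lefschetz theorems for
singular spaces}, J. Reine Angew. Math. 374 (1987).

\bibitem[OAI]{OAI} OpenAI, \textit{Ample rank-two bundles on the
quadric surface without Griffiths-positive metrics}, preprint,
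September 2026.

\bibitem[RS]{RS} R.~Remmert, K.~Stein, \textit{\"Uber die wesentlichen
Singularit\"aten analytischer Mengen}, Math. Ann. 126 (1953).

\bibitem[Si]{Siu} Y.-T.~Siu, \textit{An effective Matsusaka big
theorem}, Ann. Inst. Fourier 43 (1993).

\bibitem[So]{So} A.~J.~Sommese, \textit{Submanifolds of abelian
varieties}, Math. Ann. 233 (1978).

\bibitem[Um]{Um} H.~Umemura, \textit{Some results in the theory of
vector bundles}, Nagoya Math. J. 52 (1973).

\end{thebibliography}

\end{document}
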